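\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\ent}{\mathbb{Z}}
\newcommand{\ms}{MS^m_{\rho,\delta}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vf}{\vec f\,}
\newcommand{\norm}[2]{\|#1\|_{#2}}

\begin{document}

\title[Multilinear pseudodifferential operators]{The critical order for the H\"ormander classes of multilinear pseudodifferential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The orders $m$ for which the $N$-linear H\"ormander class of type $(\rho,\delta)$ produces bounded operators from a product of Lebesgue spaces, or of local Hardy spaces, into a Lebesgue space are completely determined for $N\ge2$, $0\le\rho<1$ and $0\le\delta\le1$. Neither $\delta\le\rho$ nor the H\"older relation among the exponents is assumed. Boundedness at the critical order is decided in every case, including the end-points $L^1$, $L^\infty$ and $bmo$, and weak-type estimates at that order are proved. It is also shown that the critical order can be strictly smaller when the target is a local Hardy space, and its value is found.
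\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with a basic question about the multilinear H\"ormander classes, whose definition is recalled in Section~\ref{sec:results}. How negative must the order $m$ be for all operators of type $(\rho,\delta)$ to be bounded from $L^{p_1}\times\dots\times L^{p_N}$ into $L^q$? The case $\rho=1$ belongs with the multilinear Calder\'on-Zygmund theory \cite{GT} and will not be considered. For $\rho<1$ we give a complete answer.

Most earlier work treats $N=2$, $\delta\le\rho$ and $1/q=1/p_1+1/p_2$. After the counterexample of B\'enyi-Torres \cite{BT} and the symbolic calculus of \cite{BMNT}, boundedness for sufficiently negative orders was obtained by Michalowski-Rule-Staubach \cite{MRS} and, in a larger range, by B\'enyi-Bernicot-Maldonado-Naibo-Torres \cite{BBMNT}. Miyachi-Tomita \cite{MT1,MT2,MT3} found the critical order and proved boundedness at that order on products of Hardy spaces; see also Naibo \cite{Na} and Kato \cite{Ka}. Kato-Shida \cite{KS} showed that this particular order forces the H\"older relation when $\rho>0$, and Cao-Du-Yabuta \cite{CDY} characterized the bilinear sparse bounds. For $\rho<\delta<1$, Wang \cite{Wa} recently proved a bilinear counterpart of the linear theorem of Hounie \cite{Ho}, and left open whether his order is optimal.

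Less is known when $N\ge3$. Kato-Miyachi-Tomita \cite{KMT} settled the case $\rho=\delta=0$ on local Hardy spaces. For $0<\rho<1$, Park-Tomita \cite{PT} proved sharp maximal function estimates for the orders $-nN(1-\rho)/s$, $1<s\le2$, and pointed out that no $N$-linear version of the Miyachi-Tomita theorem was available.

Theorem~\ref{thm:hardy} below provides that version, as a necessary and sufficient condition, for every $\delta\in[0,1]$ and without the H\"older relation. In particular it answers Wang's question in the affirmative. Theorems~\ref{thm:lebesgue} and~\ref{thm:weak} allow inputs in $L^1$, as \cite{BBMNT} does, in place of the Hardy space $H^1$, and so put the main boundedness theorem of \cite{BBMNT} in its optimal form. Theorem~\ref{thm:target} deals with local Hardy spaces as targets, where a second restriction on the order appears.

We use the uniform frequency decomposition at scale $2^{k\rho}$ from \cite{MT2} and, as in \cite{KMT}, a convolution inequality on the lattice. The main new step is an $L^4$ estimate for the Fourier transform of the $k$-th dyadic piece of the output, localized to a cube of side $2^{-k\max\{\rho,\delta\}}$. It contains all the size, smoothness and cancellation needed to sum the pieces. The inputs can then be studied one at a time, and neither symbolic calculus nor interpolation of symbol classes is required.

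Section~\ref{sec:results} contains the definitions and the statements. Sections~\ref{sec:suff} and~\ref{sec:nec} prove the two directions of Theorems~\ref{thm:hardy}--\ref{thm:weak}, and Section~\ref{sec:target} proves Theorem~\ref{thm:target}. The proofs of three lemmas are deferred to Section~\ref{sec:lemmas}. Theorems quoted from the literature carry letters instead of numbers.

Function spaces are over $\re^n$, $\mathcal S$ is the Schwartz class, $L^{p,r}$ is the Lorentz space, and $\mathcal M$ is the Hardy-Littlewood maximal operator. A cube $B$ has center $c_B$ and side $\ell(B)$. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the functions and scales involved, and $A\approx B$ if also $B\lesssim A$. Standard facts on maximal functions, Hardy spaces and $BMO$ are taken from \cite{Go,St}.

\section{Main Results}\label{sec:results}

Write $\xi=(\xi_1,\dots,\xi_N)\in(\re^n)^N$. The class $\ms$ is the Fr\'echet space of smooth functions $\sigma(x,\xi)$ for which all the norms
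\[
\norm{\sigma}{K}:=\max_{|\alpha|,|\beta|\le K}\ \sup_{x,\xi}|\partial_x^\alpha\partial_\xi^\beta\sigma(x,\xi)|(1+|\xi|)^{-m-\delta|\alpha|+\rho|\beta|}
\]
are finite. For $N=2$ it is the class $BS^m_{\rho,\delta}$. If $\vf=(f_1,\dots,f_N)\in\mathcal S^N$, set
\[
T_\sigma(\vf)(x):=(2\pi)^{-nN}\int\sigma(x,\xi)\,e^{ix\cdot(\xi_1+\dots+\xi_N)}\prod_{j=1}^N\widehat{f_j}(\xi_j)\,d\xi .
\]
We say that $\ms$ \emph{maps $X_1\times\dots\times X_N$ into $Y$} if for each $\sigma\in\ms$ there is a constant $C$ such that $\norm{T_\sigma(\vf)}{Y}\le C\prod_j\norm{f_j}{X_j}$ for all $f_j\in\mathcal S\cap X_j$.

Fix an even nonnegative $\chi\in C_c^\infty$ of integral one which is positive on the closed unit ball, and let $\chi_s=s^{-n}\chi(\cdot/s)$. For $0<p<\infty$, the local Hardy space $h^p$ is defined by $\norm{f}{h^p}=\norm{\sup_{0<s\le1}|\chi_s*f|}{L^p}$. It contains the Hardy space $H^p$ and equals $L^p$ if $p>1$. We use the conventions $H^\infty:=L^\infty$ and $h^\infty:=bmo$, the local $BMO$ space.

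Throughout the article,
\[
N\ge2,\qquad 0\le\rho<1,\qquad 0\le\delta\le1,\qquad d:=\max\{\rho,\delta\},\qquad \frac1p:=\sum_{j=1}^N\frac1{p_j},
\]
and the critical order associated with $0<p_1,\dots,p_N,q\le\infty$ is
\begin{equation}\label{mstar}
m_*:=-n(1-\rho)\sum_{j=1}^N\frac1{\min\{p_j,2\}}+\frac{n(1-d)}{\max\{q,2\}}-n\rho\Big(\frac1p-\frac1q\Big).
\end{equation}

\begin{theorem}\label{thm:hardy}
Let $0<p_1,\dots,p_N,q\le\infty$ and $X=h^{p_1}\times\dots\times h^{p_N}$.
\begin{enumerate}[(i)]
\item If $q<\infty$, then $\ms$ maps $X$ into $L^q$ if and only if $p\le q$ and $m\le m_*$.
\item If $q=\infty$, then $\ms$ maps $X$ into $L^\infty$ if and only if $m\le m_*$, with strict inequality when $\rho>0$ and $p>1$.
\item If $q=\infty$, then $\ms$ maps $X$ into $bmo$ if and only if $m\le m_*$, with strict inequality when $\rho>0$, $p>1$ and $\delta=1$.
\end{enumerate}
The conditions remain necessary if each $h^{p_j}$ is replaced by $H^{p_j}$ and the target $bmo$ by $BMO$.
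\end{theorem}

For $N=2$ and $q=p$, formula \eqref{mstar} reads
\begin{equation}\label{bilinear}
m_*=n(\rho-1)\max\Big\{\frac12,\frac1{p_1},\frac1{p_2},1-\frac1p,\frac1p-\frac12\Big\}-\frac{n(\delta-\rho)_+}{\max\{p,2\}} .
\end{equation}
This is the order in \cite{MT1,MT2,MT3} when $\delta\le\rho$, and the order proved sufficient in \cite{Wa} when $\rho<\delta<1$. For $\rho=\delta=0$, Theorem~\ref{thm:hardy} is contained in \cite{KMT}. Part (i) allows $\delta=1$, in contrast with the linear theory, where $L^2$ boundedness fails at the critical order (Rodino \cite{Ro}).

For inputs in Lebesgue spaces, let $N_0$ be the number of indices $j$ with $p_j>1$, and define $r\in[p,\infty]$ by
\[
\frac1r:=\sum_{j:\,p_j>1}\frac1{p_j}.
\]

\begin{theorem}\label{thm:lebesgue}
Let $1\le p_1,\dots,p_N\le\infty$ and $0<q\le\infty$. Then $\ms$ maps $L^{p_1}\times\dots\times L^{p_N}$ into $L^q$ if and only if $p\le q$ and either $m<m_*$, or $m=m_*$ and one of the following holds:
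\begin{enumerate}[(a)]
\item $\rho>0$ and $r\le q<\infty$;
\item $\rho>0$, $q=\infty$ and $r\le1$;
\item $\rho=0$ and $N_0\ge2$;
\item $\rho=0$, $N_0=1$, $\delta<1$ and $q<\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:weak}
Let $1\le p_1,\dots,p_N\le\infty$ with $p_j=1$ for some $j$, and let $q=p$ and $m=m_*$.
\begin{enumerate}[(i)]
\item If $\rho>0$, then $\ms$ maps $L^{p_1}\times\dots\times L^{p_N}$ into $L^{p,r}\subset L^{p,\infty}$, but not into $L^p$.
\item If $\rho=0$, then $\ms$ maps this product into $L^{p,\infty}$ if and only if it maps it into $L^p$.
\end{enumerate}
\end{theorem}

Lebesgue space estimates for $N=2$ and $\rho=\delta=0$ are also studied in \cite{KMT2}, and we claim no novelty in that case. Theorems~\ref{thm:lebesgue} and~\ref{thm:weak} should be compared with the following result.

\begin{thm}[B\'enyi et al.\ {\cite[Theorem 2]{BBMNT}}]\label{thm:old}
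Let $N=2$, $\delta\le\rho$, $1\le p_1,p_2\le\infty$ and
\[
m<n(\rho-1)\Big(\max\Big\{\frac12,\frac1{p_1},\frac1{p_2},1-\frac1p\Big\}+\Big(\frac1p-1\Big)_+\Big).
\]
If $p\ge1$, then $\ms$ maps $L^{p_1}\times L^{p_2}$ into $L^p$. The same is true if $p<1$ and $\rho>0$, with target $L^{p,\infty}$ when $p_1=1$ or $p_2=1$.
\end{thm}

The order \eqref{bilinear} is strictly larger than this threshold whenever $p<1$. For instance, if $\delta\le\rho$ and $\rho>0$, Theorem~\ref{thm:old} gives $L^1\times L^1\to L^{1/2,\infty}$ for $m<2n(\rho-1)$. By our results, this estimate holds for $m\le\frac32n(\rho-1)$, and the strong-type estimate holds exactly when $m<\frac32n(\rho-1)$. Likewise, for $1/q=1/p-s/n$, Theorem~\ref{thm:lebesgue} replaces the order $2n(\rho-1)-\rho s$ of \cite[Theorem 5]{BBMNT} by the optimal one.

When $\rho=\delta=0$, the target $L^q$ can be replaced by $h^q$ at no cost \cite{KMT}. This is no longer true if $\rho>0$ and $q$ is small.

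\begin{theorem}\label{thm:target}
Let $0<p_1,\dots,p_N\le\infty$ and $0<q\le1$. Then $\ms$ maps $h^{p_1}\times\dots\times h^{p_N}$ into $h^q$ if and only if $p\le q$ and
\[
m\le m_*-n\Big(\rho\Big(\frac1q-1\Big)-\frac{1-d}2\Big)_+,
\]
with strict inequality when $\rho>0$ and $q=\delta=1$.
\end{theorem}

\subsection{The operator norm}
The next variant of \cite[Lemma 6]{BBMNT} lets us disprove boundedness by using bounded families of symbols.

\begin{lemma}\label{lem:baire}
Let $Y$ be one of the targets above. If $\ms$ maps $X_1\times\dots\times X_N$ into $Y$, then there is $K$ such that $\norm{T_\sigma(\vf)}{Y}\lesssim\norm{\sigma}{K}\prod_j\norm{f_j}{X_j}$, uniformly in $\sigma$.
\end{lemma}

Indeed, convergence of symbols implies uniform convergence of $T_\sigma(\vf)$. By Fatou's lemma, the symbols for which the estimate holds with a given constant form a closed set. By Baire's theorem one of these sets has an interior point, and the quasi-triangle inequality gives the lemma.

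\section{Proof of Theorems \ref{thm:hardy}--\ref{thm:weak}: sufficiency}\label{sec:suff}

\subsection{Preliminary results}
For integers $k\ge0$ put
\[
t_k=2^{\lceil k\rho\rceil},\qquad R_k=2^k/t_k,\qquad \ell_k=2^{-\lceil kd\rceil},\qquad\lambda_k=(2^k\ell_k)^n .
\]
Then $2^{-k}\le\ell_k\le1/t_k$ and
\begin{equation}\label{scaling}
2^{km_*}\approx R_k^{-n\sum_j1/\min\{p_j,2\}}\ \lambda_k^{1/\max\{q,2\}}\ t_k^{-n(1/p-1/q)}.
\end{equation}
Let $\mathcal Q_k$ and $\mathcal I_k$ be the families of dyadic cubes of side $1/t_k$ and $\ell_k$, respectively.

Take $\varphi\in C_c^\infty(\re^n)$ supported in the ball of radius $2$ and equal to one on the unit ball. Let $S_l=\varphi(2^{-l}D)$, $\Delta_0=S_0$ and $\Delta_l=S_l-S_{l-1}$ for $l\ge1$. Take $\Phi\in C_c^\infty(\re^{nN})$ supported in the unit ball and equal to one for $|\xi|\le1/2$. Given $\sigma\in\ms$, let $\sigma_0=\sigma\Phi$, let $\sigma_k=\sigma\cdot(\Phi(2^{-k}\xi)-\Phi(2^{1-k}\xi))$ for $k\ge1$, and write $T_k=T_{\sigma_k}$. Then $T_\sigma(\vf)=\sum_kT_k(\vf)$ uniformly, and $T_k(\vf)=T_k(S_kf_1,\dots,S_kf_N)$. Constants may depend on a norm $\norm{\sigma}{K}$.

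Set $M=(2n+4)/\min\{1,p_1,\dots,p_N\}$, $\varepsilon=n(1-\rho)/8$ and $w_k(x)=t_k^n(1+t_k|x|)^{-M}$. The inputs will be measured by
\[
A_kf:=\Big(\sum_{l=0}^k2^{-\varepsilon(k-l)}\,w_k*|\Delta_lf|^2\Big)^{1/2},\qquad A^s_kf:=R_k^{-n(1/s-1/2)_+}A_kf .
\]
These functions are essentially constant at scale $1/t_k$:
\begin{equation}\label{slow}
A_kf(x)\le(1+t_k|x-y|)^{M/2}A_kf(y).
\end{equation}
Finally, let
\[
G_k:=2^{km}R_k^{nN/2}\prod_{j=1}^NA_kf_j .
\]
For $I\in\mathcal I_k$, a smooth function $u$ supported in $3I$ is called a \emph{$(k,I)$-block} if
\[
\norm{(1+2^{-k}|\cdot|)^{n+1}\,\widehat u}{L^4}\le2^{-3kn/4}.
\]
By H\"older's inequality on the Fourier side, a block satisfies
\begin{equation}\label{block}
\norm{u}{L^\infty}+2^{-k}\norm{\nabla u}{L^\infty}\lesssim1,\qquad \norm{u}{L^2}+2^{-k}\norm{\nabla u}{L^2}\lesssim2^{-kn/2}.
\end{equation}

The following three lemmas are proved in Section~\ref{sec:lemmas}. The first breaks the output into blocks, the second sums blocks, and the third controls the inputs. In mixed norms, the inner norm is taken in $k$.

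\begin{lemma}\label{lem:single}
Let $I\in\mathcal I_k$, let $\phi$ be supported in $3I$ with $|\partial^\alpha\phi|\le C_\alpha\ell_k^{-|\alpha|}$ for all $\alpha$, and let $F=\phi\,T_k(\vf)$. Then
\begin{enumerate}[(a)]
\item $F=cu$, where $u$ is a $(k,I)$-block and $0\le c\lesssim\inf_IG_k$;
\item $|\int F|\lesssim2^{-kn}\inf_IG_k$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:sum}
Suppose $d<1$. Let $F=\sum_{k}\sum_{I\in\mathcal I_k}c_{k,I}u_{k,I}$ be a finite sum in which $u_{k,I}$ is a $(k,I)$-block, and put $C_k=\sum_I|c_{k,I}|\one_I$. Then
\begin{enumerate}[(a)]
\item $\norm{F}{L^{q,s}}\lesssim\norm{\lambda_k^{-1/2}C_k}{L^{q,s}(\ell^2)}$ for $0<q<2$ and $0<s\le\infty$;
\item $\norm{F}{L^q}\lesssim\norm{\lambda_k^{-1/q}C_k}{L^q(\ell^q)}$ for $2\le q<\infty$;
\item $\norm{F}{bmo}\lesssim\sup_{k,I}|c_{k,I}|$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:input}
Let $f\in\mathcal S$.
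\begin{enumerate}[(a)]
\item If $s\in\{p_1,\dots,p_N\}$ is finite, then $\norm{A_k^sf}{L^s(\ell^{\min\{s,2\}})}\lesssim\norm{f}{h^s}$.
\item If $k_0\ge0$ and $Q\in\mathcal Q_{k_0}$, then $\sum_{k\ge k_0}\int_Q(A_kf)^2\lesssim|Q|\,\norm{f}{bmo}^2$. In particular, $\sup_k\norm{A_kf}{L^\infty}\lesssim\norm{f}{bmo}$.
\item We have $\sup_k\norm{A_k^1f}{L^1}\lesssim\norm{f}{L^1}$. Moreover,
\[
\norm{A^1_kf}{L^1(\ell^\infty)}\lesssim\norm{f}{L^1}\ \text{ if }\rho=0,\qquad \norm{A^1_kf}{L^{1,\infty}(\ell^2)}\lesssim\norm{f}{L^1}\ \text{ if }\rho>0 .
\]
\end{enumerate}
\end{lemma}

\subsection{Proof of the estimates}
Since $L^\infty\subset bmo$, we can treat the three theorems together by letting each $X_j$ be either $h^{p_j}$ or, if $p_j=1$, the space $L^1$. Let $N_0$ be the number of indices with $X_j\ne L^1$ and let $1/r$ be the sum of $1/p_j$ over them. This agrees with the notation of Theorems~\ref{thm:lebesgue} and~\ref{thm:weak}, while $N_0=N$ and $r=p$ in Theorem~\ref{thm:hardy}. Assume $p\le q$, $m\le m_*$ and $\norm{f_j}{X_j}=1$. Put
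\[
P_k=\prod_{j=1}^NA_k^{p_j}f_j,\qquad H_k=2^{k(m-m_*)}\,t_k^{-n(1/p-1/q)}P_k .
\]
By \eqref{scaling},
\begin{equation}\label{GH}
G_k\approx\lambda_k^{1/\max\{q,2\}}H_k .
\end{equation}

Let $\{\phi_I\}_{I\in\mathcal I_k}$ be a partition of unity by functions as in Lemma~\ref{lem:single}, and write $T_\sigma(\vf)=\sum_k\sum_I\phi_IT_k(\vf)$. We claim that
\begin{equation}\label{master}
\norm{T_\sigma(\vf)}{L^q}\lesssim\norm{H_k}{L^q(\ell^v)},\qquad v=\begin{cases}2&\text{if $\delta<1$ and $q<\infty$,}\\1&\text{otherwise,}\end{cases}
\end{equation}
and that $L^q$ may be replaced by $L^{q,r}$ on both sides if $q<2$. When $v=2$ this follows from Lemmas~\ref{lem:single}(a) and~\ref{lem:sum}, \eqref{GH} and Fatou's lemma. When $v=1$ we have $G_k\approx H_k$, and it suffices to note that $|T_k(\vf)|\lesssim G_k$ by Lemma~\ref{lem:single}(a), \eqref{slow} and \eqref{block}. Similarly, Lemma~\ref{lem:sum}(c) gives
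\begin{equation}\label{masterbmo}
\norm{T_\sigma(\vf)}{bmo}\lesssim\sup_k\norm{H_k}{L^\infty}\qquad\text{if $\delta<1$ and $q=\infty$.}
\end{equation}

By \eqref{slow}, $P_k$ is comparable to a constant on each cube of $\mathcal Q_k$. Hence $\norm{P_k}{L^q}\lesssim t_k^{n(1/p-1/q)}\norm{P_k}{L^p}$, and Lemma~\ref{lem:input} yields
\begin{equation}\label{onescale}
\norm{H_k}{L^q}\lesssim2^{k(m-m_*)}\prod_j\norm{A_k^{p_j}f_j}{L^{p_j}}\lesssim2^{k(m-m_*)}.
\end{equation}
This proves all the estimates with $m<m_*$ and, by \eqref{masterbmo}, the estimate in Theorem~\ref{thm:hardy}(iii) for $\delta<1$. For $\delta=1$ the latter follows from part (ii). From now on $m=m_*$.

\medskip
\emph{Case 1: $\rho=0$.} Here $t_k=1$ and $H_k=P_k$. By Lemma~\ref{lem:input}, the sequence $(A_k^{p_j}f_j)_k$ is bounded in $L^1(\ell^\infty)$ if $X_j=L^1$, and in $L^{p_j}(\ell^2)$ otherwise; for $p_j=\infty$ use part (b) with $k_0=0$ and \eqref{slow}. H\"older's inequality gives $\norm{H_k}{L^p(\ell^v)}\lesssim1$ provided $N_0\ge2/v$. By \eqref{slow}, the same bound holds in $L^q(\ell^v)$. This covers Theorem~\ref{thm:hardy} for $\rho=0$ and cases (c) and (d) of Theorem~\ref{thm:lebesgue}.

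\medskip
When $\rho>0$, all the remaining estimates follow from \eqref{master} and
\begin{equation}\label{goal}
\Big\|\sum_kH_k\Big\|_{L^{q,r}}\lesssim1\ \text{ if }q<\infty,\qquad\Big\|\sum_kH_k\Big\|_{L^\infty}\lesssim1\ \text{ if $q=\infty$ and $r\le1$.}
\end{equation}

\emph{Case 2: $\rho>0$ and $p<q$.} By Lemma~\ref{lem:input} and H\"older's inequality in Lorentz spaces, $\Psi=\sup_kP_k$ satisfies $\norm{\Psi}{L^{p,r}}\lesssim1$. For $k\in\ent$ let $\tau_k=2^{-n-1-k\rho n}$ and $\beta_k=\Psi^*(\tau_k)$, where the star denotes the decreasing rearrangement. Since $(\tau_k)$ is a geometric progression, the sequence $(\tau_k^{1/p}\beta_k)$ is bounded in $\ell^r(\ent)$.

On $Q\in\mathcal Q_k$ we have $P_k\lesssim\inf_Q\Psi\le\beta_k$, because $|Q|>\tau_k$. Thus
\[
H_k\lesssim\tau_k^{1/p-1/q}\min\{\Psi,\beta_k\},
\]
which gives \eqref{goal} if $q=\infty$. Let $q<\infty$ and $i\in\ent$. Outside the set $\{\Psi>\beta_i\}$, whose measure is at most $\tau_i$, the terms with $k>i$ add up to $O(\tau_i^{1/p-1/q}\beta_i)$. Therefore
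\[
\tau_i^{1/q}\Big(\sum_kH_k\Big)^*(\tau_i)\lesssim\sum_{k\le i}2^{-(i-k)\rho n/q}\,\tau_k^{1/p}\beta_k ,
\]
and \eqref{goal} follows on taking $\ell^r$ quasi-norms in $i$.

\medskip
\emph{Case 3: $\rho>0$ and $p=q<\infty$.} Again $H_k=P_k$, and the factors with $p_j=\infty$ are bounded. If at least two of the $p_j$ are finite, \eqref{goal} follows from the Cauchy-Schwarz inequality in $k$, Lemma~\ref{lem:input}(a),(c) and H\"older's inequality in Lorentz spaces.

Otherwise we may assume $p_1=p$ and $p_2=\infty$, so that $P_k\lesssim A_k^pf_1\cdot A_kf_2$. We use a device of Frazier-Jawerth \cite{FJ}. By Lemma~\ref{lem:input}(b) and Chebyshev's inequality, for a large constant $C$ the set
\[
E_k=\Big\{x:\sum_{k'\ge k}(A_{k'}f_2(x))^2\le C\Big\}
\]
occupies at least half of each cube of $\mathcal Q_k$. Considering the least $k$ with $x\in E_k$, we see that $\sum_k\one_{E_k}(A_kf_2)^2\le C$ everywhere. Fix $s>\max\{1,1/p\}$. By \eqref{slow}, $P_k\lesssim[\mathcal M((P_k\one_{E_k})^{1/s})]^s$. The Fefferman-Stein vector-valued inequality, which extends to $L^{ps,rs}(\ell^s)$ by real interpolation, now gives
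\[
\Big\|\sum_kP_k\Big\|_{L^{p,r}}\lesssim\Big\|\sum_kP_k\one_{E_k}\Big\|_{L^{p,r}}\lesssim\norm{A_k^pf_1}{L^{p,r}(\ell^2)}\lesssim1 .
\]
In the last step we used Lemma~\ref{lem:input}, with $r=\infty$ if $X_1=L^1$ and $r=p$ otherwise. \qed

\section{Proof of Theorems \ref{thm:hardy}--\ref{thm:weak}: necessity}\label{sec:nec}

Symbols built from bumps on a lattice, with suitably chosen signs, go back to \cite{BT,MT1,KS}. We add an oscillation in $x$ that merges many output frequencies into one, and we superpose many scales in order to decide the end-points. We need the following result.

\begin{thm}[de Leeuw-Kahane-Katznelson \cite{dLKK}; see also Nazarov \cite{Nz}]\label{thm:dlkk}
For each $(c_\nu)\in\ell^2(\ent^n)$ there is $U\in L^\infty(\mathbb T^n)$ with $|\widehat U(\nu)|\ge|c_\nu|$ for all $\nu$ and $\norm{U}{L^\infty}\le C\norm{c}{\ell^2}$.
\end{thm}

If $(c_\nu)$ is finitely supported, a de la Vall\'ee Poussin mean of $U$ is a trigonometric polynomial with the same properties.

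\subsection{A family of examples}
Fix $g\in\mathcal S$ with $\widehat g=1$ on $\{\frac12\le|\zeta|_\infty\le5N\}$ and $\widehat g$ supported in $\{\frac14\le|\zeta|_\infty\le6N\}$. If $f_j=g(s\,\cdot)$ for all $j$ and $s$ is small, then $T_\Phi(\vf)=g(s\,\cdot)^N$. Letting $s\to0$ shows that $p\le q$ is necessary.

Choose $\psi\in\mathcal S$ with $\psi(0)=0$ such that $\widehat\psi$ is real, even, supported in $\{|\zeta|\le\frac1{4n}\}$, and $\widehat\psi(0)\ne0$. Define $\theta$ by $\widehat\theta=\widehat\psi^{\,2}$. Then $\theta$ is real, $\theta\gtrsim1$ on $[-\pi,\pi]^n$, and $\int\theta^N>0$. Fix an integer $k_1$ with $2^{k_1}>24N$. For $J\ge1$ and large $k_0$, let $k$ range over
\[
\mathcal J=\{k_0+k_1,\ k_0+2k_1,\dots,\ k_0+Jk_1\}.
\]
All constants below are independent of $J$ and $k_0$. Let
\[
\Lambda_k=\ent^n\cap\big([-4NR_k,4NR_k)^n\setminus[-R_k,R_k)^n\big).
\]
The balls $\{|\zeta/t_k-\nu|\le\frac14\}$, $\nu\in\Lambda_k$, are disjoint and lie in the set where $\widehat g(2^{-k}\zeta)=1$. The supports of the functions $\widehat g(2^{-k}\cdot)$, $k\in\mathcal J$, are also disjoint.

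\medskip
\emph{The inputs.} We define $f_j$, together with multipliers $\kappa_{j,k,\nu}$ for $\nu\in\Lambda_k$.

If $X_j=L^1$, let $\widehat{f_j}$ be a dilate of $\varphi$ equal to one on all these balls, so that $\norm{f_j}{L^1}\lesssim1$. If $p_j<2$ and $X_j\ne L^1$, let $f_j=\sum_{k}2^{kn/p_j}g(2^k\cdot)$. In both cases put $\kappa_{j,k,\nu}(\zeta)=\widehat\theta(\zeta/t_k-\nu)$.

If $p_j\ge2$ and $\rho>0$, let
\[
f_j(x)=\sum_{k}t_k^{n/p_j}\psi(t_kx)U_k(t_kx),\qquad U_k(y)=R_k^{-n/2}\sum_{\nu\in\Lambda_k}e_{k,\nu}\,e^{i\nu\cdot y},
\]
with signs $e_{k,\nu}=\pm1$ such that $\norm{U_k}{L^\infty}\lesssim1$. Tensor products of Rudin-Shapiro polynomials provide such signs, since $\Lambda_k$ is a union of boundedly many translates of $\{0,\dots,R_k-1\}^n$. If $p_j\ge2$ and $\rho=0$, Theorem~\ref{thm:dlkk} gives a trigonometric polynomial $U$ with $\norm{U}{L^\infty}\lesssim J^{1/2}$ such that $e_{k,\nu}:=R_k^{n/2}\widehat U(\nu)$ has modulus at least one for $\nu\in\Lambda_k$, $k\in\mathcal J$; we then let $f_j=\psi U$. In both cases put $\kappa_{j,k,\nu}(\zeta)=e_{k,\nu}^{-1}\widehat\psi(\zeta/t_k-\nu)$.

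With these choices we always have
\begin{equation}\label{packet}
\kappa_{j,k,\nu}(D)f_j(x)=t_k^{n/p_j}R_k^{n/\min\{p_j,2\}-n}\,\theta(t_kx)\,e^{it_k\nu\cdot x}.
\end{equation}
If $J=1$ and $X_j\ne L^1$, then $\norm{f_j}{H^{p_j}}\lesssim1$. For general $J$ and $p_j>1$,
\begin{equation}\label{inputs}
\norm{f_j}{L^{p_j}}\lesssim J^{1/p_j}\ \text{ if }\rho>0,\qquad\norm{f_j}{L^{p_j}}\lesssim J^{1/\min\{p_j,2\}}\ \text{ if }\rho=0 .
\end{equation}
This is clear for $f_j=\psi U$. For $\rho>0$ and $p_j=\infty$ it holds because $\psi(0)=0$ implies $\sum_k|\psi(t_kx)|\lesssim1$. In the other cases let $a$ and $b$ be the smallest and largest dilation factors in the sum defining $f_j$. Summing geometric series gives
\[
|f_j(x)|\lesssim\min\{b^{n/p_j},\ |x|^{-n/p_j},\ a^{n/p_j}(a|x|)^{-n-1}\},
\]
so that $\int|f_j|^{p_j}\lesssim1+\log(b/a)\lesssim J$.

\medskip
\emph{The symbols.} Let $L_k=1/(t_k\ell_k)$ and $D_k=R_k/L_k$. Both are integers, and $D_k^n=\lambda_k$. For $\nu\in(\ent^n)^N$ write $\Sigma\nu=\nu_1+\dots+\nu_N$. Let $V_k$ be the set of $\nu$ with
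\[
\nu_1,\dots,\nu_{N-1}\in[3R_k,4R_k)^n,\qquad\Sigma\nu\in[0,2R_k)^n .
\]
Then $V_k\subset\Lambda_k^N$. For $\nu\in V_k$ define $\mu(\nu)\in\{0,\dots,2D_k-1\}^n$ by $\Sigma\nu-L_k\mu(\nu)\in[0,L_k)^n$. Each value of $\mu$ is taken exactly $R_k^{nN}/\lambda_k$ times. Given numbers $|z_{k,\mu}|\le1$, set
\[
\sigma(x,\xi)=\sum_{k\in\mathcal J}2^{km}\sum_{\nu\in V_k}z_{k,\mu(\nu)}\,e^{-it_kx\cdot(\Sigma\nu-L_k\mu(\nu))}\prod_{j=1}^N\kappa_{j,k,\nu_j}(\xi_j).
\]
The terms have disjoint supports in $\xi$, on which $|\xi|\approx2^k$. If $\delta\le\rho$, then $L_k=1$ and $\sigma$ does not depend on $x$. If $\delta>\rho$, the frequencies in $x$ are $O(t_kL_k)=O(2^{k\delta})$. So these symbols form a bounded subset of $\ms$, and Lemma~\ref{lem:baire} applies to them uniformly. By \eqref{packet} and \eqref{scaling}, $F=T_\sigma(\vf)$ is given by
\begin{equation}\label{output}
\begin{gathered}
F(x)=\sum_{k\in\mathcal J}b_k\,\theta(t_kx)^N\sum_\mu z_{k,\mu}\,e^{i\mu\cdot x/\ell_k},\\
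b_k\approx2^{k(m-m_*)}\,t_k^{n/q}\,\lambda_k^{1/\max\{q,2\}-1}.
\end{gathered}
\end{equation}

\subsection{Lower bounds}
Let $\Gamma_k=\{D_k,\dots,2D_k-1\}^n$, a set with $\lambda_k$ elements. In the next three choices, $z_{k,\mu}=0$ for $\mu\notin\Gamma_k$.

If $q\le2$, let the $z_{k,\mu}$, $\mu\in\Gamma_k$, be independent random signs. By Khintchine's inequality, for $0<s<\infty$,
\begin{equation}\label{low1}
\mathbb E|F(x)|^s\gtrsim\Big(\sum_{k}2^{2k(m-m_*)}\,t_k^{2n/q}\,\one_{\{|x|\le1/t_k\}}\Big)^{s/2}.
\end{equation}

If $2<q<\infty$, let $z_{k,\mu}=z_k$ on $\Gamma_k$, with independent random signs $z_k$. We have $|\sum_{\mu\in\Gamma_k}e^{i\mu\cdot y}|\gtrsim\lambda_k$ on a proportion $\gtrsim1/\lambda_k$ of each period cube. Under $y=x/\ell_k$, the cube $t_k^{-1}[-\pi,\pi]^n$ corresponds to $L_k^n$ period cubes. Khintchine's inequality and the inclusion $\ell^2\subset\ell^q$ give
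\begin{equation}\label{low2}
\mathbb E\norm{F}{L^q}^q\gtrsim\sum_kb_k^q\,\lambda_k^{q-1}\,t_k^{-n}\approx\sum_k2^{kq(m-m_*)}.
\end{equation}

If $q=\infty$, let $z_{k,\mu}=1$ on $\Gamma_k$. Then
\begin{equation}\label{low3}
F(0)\approx\sum_k2^{k(m-m_*)}.
\end{equation}
When $J=1$, we have $\widehat g(2^{-k}\cdot)=1$ on the support of $\widehat F$, so $|F(0)|\lesssim\norm{g}{H^1}\norm{F}{BMO}$.

Taking $J=1$ and $k_0\to\infty$ in \eqref{low1}--\eqref{low3} shows that $m\le m_*$ is necessary in Theorems~\ref{thm:hardy} and~\ref{thm:lebesgue}. It remains to consider $m=m_*$, and we let $J\to\infty$.

\medskip
\emph{The case $\rho>0$.} The powers of two $t_k$, $k\in\mathcal J$, take $\gtrsim J$ distinct values. Hence
\[
\int\sup_kt_k^n\,\one_{\{|x|\le1/t_k\}}\,dx\gtrsim J .
\]
So \eqref{low1}--\eqref{low3} provide $F$ with $\norm{F}{L^q}\gtrsim J^{1/q}$ if $q<\infty$, and with $\norm{F}{L^\infty}\gtrsim J$ if $q=\infty$. On the other hand, $\prod_j\norm{f_j}{L^{p_j}}\lesssim J^{1/r}$ by \eqref{inputs}. Thus (a) or (b) is necessary in Theorem~\ref{thm:lebesgue}. This also gives the negative statement in Theorem~\ref{thm:weak}(i), where $r>p$. It gives the strict inequality in Theorem~\ref{thm:hardy}(ii) as well, since $p>1$ implies that all $p_j>1$ and $r=p$.

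For Theorem~\ref{thm:hardy}(iii), let $\delta=1$, $p>1$ and $q=\infty$, so that $b_k\approx1$. As $\rho<1$, we can choose $k_0$ so large that $t_k\le2^{k_0}$ for all $k\in\mathcal J$. Take $z_{k,0}=1$ and $z_{k,\mu}=0$ for $\mu\ne0$, and multiply $\sigma$ by $e^{i2^{k_0}x_1}$. Since $\delta=1$, the symbols remain bounded in $\ms$. The output is
\[
e^{i2^{k_0}x_1}\sum_kb_k\,\theta(t_kx)^N,
\]
and the sum is real and $\gtrsim J$ on $2^{-k_0}[-\pi,\pi]^n$. The mean oscillation of the output on this cube is therefore $\gtrsim J$, whereas $\prod_j\norm{f_j}{L^{p_j}}\lesssim J^{1/p}$. So the $BMO$ estimate fails.

\medskip
\emph{The case $\rho=0$.} If $q\le2$, then \eqref{low1} with $s=q/2$ provides $F$ with
\[
\norm{F}{L^{q,\infty}}\gtrsim\norm{F}{L^{q/2}(\{|x|\le1\})}\gtrsim J^{1/2}.
\]
If $q>2$, then $\norm{F}{L^q}$ is unbounded in $J$ by \eqref{low2} and \eqref{low3}. This excludes $N_0=0$, for which the inputs have bounded norms.

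If $N_0=1$, then $\prod_j\norm{f_j}{L^{p_j}}=o(J)$ by \eqref{inputs}, and \eqref{low3} excludes $q=\infty$. If $\delta=1$ and $q<\infty$, take $z_{k,0}=1$ and $z_{k,\mu}=0$ for $\mu\ne0$. Then $F=(\sum_kb_k)\theta^N$ and $\norm{F}{L^{q,\infty}}\gtrsim J$, so this case is excluded too. Hence (c) or (d) is necessary in Theorem~\ref{thm:lebesgue}. For $q\le2$ these lower bounds hold in $L^{q,\infty}$, which proves Theorem~\ref{thm:weak}(ii). \qed

\begin{remark}
The examples with $J=1$ and $z_{k,\cdot}$ supported in $\Gamma_k$ also make sense for $N=1$. They show that $m\le m_*$ is necessary in the linear case as well, a point left open in \cite{Wa} for $\rho<\delta<1$ and $p=q\ne2$.
\end{remark}

\section{Proof of Theorem \ref{thm:target}}\label{sec:target}

\emph{Sufficiency.} We keep the notation of Section~\ref{sec:suff}; now $G_k\approx\lambda_k^{1/2}H_k$. For $I\in\mathcal I_k$ let $F_I=\phi_IT_k(\vf)$. Let $\pi_I$ be the orthogonal projection of $F_I$ in $L^2(3I)$ onto the polynomials of degree at most $n(1/q-1)$, extended by zero. Lemma~\ref{lem:single}(b), applied to the functions $\phi_I(x)((x-c_I)/\ell_k)^\alpha$, and Lemma~\ref{lem:single}(a) give
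\[
\norm{\pi_I}{L^\infty}\lesssim\lambda_k^{-1/2}\inf_IH_k,\qquad\norm{F_I-\pi_I}{L^2}\le\norm{F_I}{L^2}\lesssim|I|^{1/2}\inf_IH_k .
\]
Thus $F_I-\pi_I$ is a multiple of an $L^2$ atom for $H^q$, and $\sum_I\norm{F_I-\pi_I}{h^q}^q\lesssim\norm{H_k}{L^q}^q$.

If $|u|\le\one_Q$ with $Q\in\mathcal Q_k$, then $\sup_{s\le1}|\chi_s*u(x)|\lesssim|Q|(\ell(Q)+|x-c_Q|)^{-n}$, and this supremum vanishes unless $|x-c_Q|\lesssim1$. Hence $\norm{u}{h^q}\lesssim\gamma_k|Q|$, where $\gamma_k=1$ if $q<1$ and $\gamma_k=1+k\rho$ if $q=1$. Apply this to the restrictions of $\sum_I\pi_I$ to the cubes of $\mathcal Q_k$ and add the $q$-th powers. Together with \eqref{slow} and \eqref{onescale}, this yields
\[
\norm{T_k(\vf)}{h^q}\lesssim\big(1+\gamma_k\,t_k^{n(1/q-1)}\lambda_k^{-1/2}\big)\,2^{k(m-m_*)}\prod_j\norm{A_k^{p_j}f_j}{L^{p_j}}.
\]
Under the hypothesis on $m$, the factor before the product is bounded in $k$. By Lemma~\ref{lem:input}, the $j$-th factor of the product is bounded in $\ell^{p_j}$, so the product is bounded in $\ell^p\subset\ell^q$. Summing $q$-th powers gives the estimate.

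\medskip
\emph{Necessity.} For continuous functions $\norm{\cdot}{L^q}\le\norm{\cdot}{h^q}$. So Theorem~\ref{thm:hardy} gives $p\le q$ and $m\le m_*$, which is all that is claimed when $\rho=0$. Let $\rho>0$. In \eqref{output} take $J=1$, $z_{k,0}=1$ and $z_{k,\mu}=0$ for $\mu\neq0$, so that $F=b_k\theta(t_k\cdot)^N$. By the mean value theorem,
\[
\chi_s*F(x)=b_k(t_ks)^{-n}\Big(\chi(x/s)\int\theta^N+O\big((t_ks)^{-1}\big)\Big).
\]
Choosing $s=|x|$, we get $\sup_{s\le1}|\chi_s*F(x)|\gtrsim b_k(t_k|x|)^{-n}$ for $C/t_k\le|x|\le1$. Therefore, for large $k$,
\[
\norm{F}{h^q}\gtrsim\gamma_k\,t_k^{n(1/q-1)}\lambda_k^{-1/2}\,2^{k(m-m_*)}.
\]
By Lemma~\ref{lem:baire} the right-hand side must stay bounded as $k\to\infty$, and this is the remaining condition. \qed

\section{Proof of lemmas from Section~\ref{sec:suff}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:single}]
We drop the index $k$ from $t_k,R_k,\ell_k,\lambda_k,w_k$, fix $x_0\in I$, and write $\mathcal A_j=A_kf_j(x_0)$. Take $\kappa,\tilde\kappa\in C_c^\infty(\re^n)$ with $\sum_{\mu\in\ent^n}\kappa(\cdot-\mu)=1$ and $\tilde\kappa=1$ on the support of $\kappa$. Put
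\[
\Box_\mu=\kappa(D/t-\mu),\qquad a_j(\mu)=w*|\Box_\mu S_kf_j|(x_0),\qquad\mu\in\ent^n .
\]
The sequence $a_j$ is supported where $|\mu|\lesssim R$.

We first estimate $a_j$. Up to a constant, the numbers $\Box_\mu h(x)$ are the Fourier coefficients of the periodization of $y\mapsto\check\kappa(y)h(x-y/t)$. Parseval's identity and the Cauchy-Schwarz inequality give $\sum_\mu|\Box_\mu h|^2\lesssim w*|h|^2$, as in \cite{MT2}. Since $w*w\lesssim w$, the sequences $a_{j,l}(\mu)=w*|\Box_\mu\Delta_lf_j|(x_0)$ satisfy
\[
\norm{a_{j,l}}{\ell^2}^2\lesssim w*|\Delta_lf_j|^2(x_0).
\]
For $0\le l\le k$, the sequence $a_{j,l}$ is supported where $|\mu|\lesssim1+2^l/t\lesssim R\,2^{-(1-\rho)(k-l)}$, and $a_j\le\sum_{l\le k}a_{j,l}$. H\"older's inequality in $\mu$ and the Cauchy-Schwarz inequality in $l$ now give
\begin{equation}\label{aj}
\norm{a_j}{\ell^s}\lesssim R^{n(1/s-1/2)}\mathcal A_j\quad\text{for }1\le s\le\tfrac85,\qquad\norm{a_j\one_{\{|\mu|\ge cR\}}}{\ell^2}\lesssim\mathcal A_j,
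\end{equation}
for any fixed $c>0$. The first bound uses $n(1-\rho)(1/s-1/2)\ge\varepsilon$. In the second, only the indices with $k-l\lesssim1$ contribute.

For $\nu\in(\ent^n)^N$ define
\[
\mathcal K_\nu(x,z)=(2\pi)^{-nN}\int\sigma_k(x,t\nu+\eta)\prod_j\tilde\kappa(\eta_j/t)\,e^{iz\cdot\eta}\,d\eta .
\]
Integration by parts gives $|\partial_x^\alpha\partial_z^\beta\mathcal K_\nu(x,z)|\lesssim2^{km}\ell^{-|\alpha|}t^{|\beta|}\prod_jw(z_j)$. With $\Sigma\nu=\nu_1+\dots+\nu_N$, we have $T_k(\vf)(x)=\sum_\nu e^{itx\cdot\Sigma\nu}g_\nu(x)$, where
\[
g_\nu(x)=\int\mathcal K_\nu(x,x-y_1,\dots,x-y_N)\prod_je^{-it\nu_j\cdot y_j}\,\Box_{\nu_j}S_kf_j(y_j)\,dy .
\]
Since $t\le1/\ell$, it follows that $|\partial^\alpha(\phi g_\nu)|\lesssim2^{km}\ell^{-|\alpha|}\prod_ja_j(\nu_j)$. Integrating by parts in $x$, we obtain
\begin{equation}\label{fourier}
|\widehat F(\zeta)|\lesssim2^{km}\ell^n\sum_{\nu:\,g_\nu\not\equiv0}(1+\ell|\zeta-t\Sigma\nu|)^{-2n-2}\prod_ja_j(\nu_j).
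\end{equation}

For (a), note that $|t\Sigma\nu|\lesssim2^k$ and $\ell\ge2^{-k}$ imply $1+2^{-k}|\zeta|\lesssim1+\ell|\zeta-t\Sigma\nu|$. Hence $(1+2^{-k}|\cdot|)^{n+1}|\widehat F|\lesssim2^{km}\,\mathcal L(a_1*\dots*a_N)$, where
\[
\mathcal La(\zeta)=\ell^n\sum_{\mu\in\ent^n}a(\mu)(1+\ell|\zeta-t\mu|)^{-n-1}.
\]
The operator $\mathcal L$ maps $\ell^1$ into $L^1$ with norm $O(1)$. Because $t\ell\le1$, it maps $\ell^\infty$ into $L^\infty$ with norm $O(t^{-n})$. So it maps $\ell^4$ into $L^4$ with norm $O(t^{-3n/4})$. Let $1/s=1-3/(4N)$. Then $s\le8/5$, since $N\ge2$, and Young's inequality and \eqref{aj} give
\[
\norm{a_1*\dots*a_N}{\ell^4}\le\prod_j\norm{a_j}{\ell^s}\lesssim R^{nN/2-3n/4}\prod_j\mathcal A_j .
\]
As $tR=2^k$ and $x_0\in I$ is arbitrary, (a) follows.

For (b), take $\zeta=0$ in \eqref{fourier}. Since $\ell^n/\lambda=2^{-kn}$, it suffices to bound the sum by a multiple of $\lambda^{-1}R^{nN/2}\prod_j\mathcal A_j$. For bounded $k$ this follows from \eqref{aj} with $s=1$. For large $k$, the support of $\sigma_k$ forces $|\nu|\gtrsim R$. So, for a small $c>0$, either $|\Sigma\nu|\ge cR$ or two components of $\nu$ have length at least $cR$.

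For terms of the first kind the weight in \eqref{fourier} is $O(\lambda^{-1})$, and we use \eqref{aj} with $s=1$. For terms of the second kind, fix $\Sigma\nu=\mu$, and estimate the two large components in $\ell^2$ and the others in $\ell^1$. By \eqref{aj}, the products add up to $O(R^{n(N-2)/2}\prod_j\mathcal A_j)$. Finally, $\sum_\mu(1+\ell t|\mu|)^{-2n-2}\lesssim(t\ell)^{-n}=R^n/\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
Let $F_k=\sum_Ic_{k,I}u_{k,I}$ and
\[
e_k^2=2^{-kn}\sum_I|c_{k,I}|^2=\norm{\lambda_k^{-1/2}C_k}{L^2}^2 .
\]
We start with (b) for $q=2$. By \eqref{block} and the bounded overlap of the cubes $3I$, we have $\norm{F_k}{L^2}\lesssim e_k$ and $\norm{\nabla F_k}{L^2}\lesssim2^ke_k$. For $k<k'$ let $s=2^{-k'+(1-d)(k'-k)/2}$. Then
\[
\norm{F_k-\chi_s*F_k}{L^2}\lesssim s2^ke_k\le2^{-(k'-k)/2}e_k .
\]
Since $s\le2\ell_{k'}$, the supports of the functions $\chi_s*u_{k',I}$ have bounded overlap. Also,
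\[
\norm{\chi_s*u_{k',I}}{L^2}\lesssim\norm{\widehat{\chi_s}}{L^4}\norm{\widehat{u_{k',I}}}{L^4}\lesssim(2^{k'}s)^{-n/4}\,2^{-k'n/2}.
\]
Thus $\norm{\chi_s*F_{k'}}{L^2}\lesssim2^{-n(1-d)(k'-k)/8}e_{k'}$. From
\[
\langle F_k,F_{k'}\rangle=\langle F_k-\chi_s*F_k,F_{k'}\rangle+\langle F_k,\chi_s*F_{k'}\rangle
\]
we get $|\langle F_k,F_{k'}\rangle|\lesssim2^{-c|k-k'|}e_ke_{k'}$ for some $c>0$. Hence $\norm{F}{L^2}^2\lesssim\sum_ke_k^2$.

For (c), assume $|c_{k,I}|\le1$ and let $B$ be a cube. If $2^k\ell(B)<1$, the oscillation of $F_k$ on $B$ is $O(2^k\ell(B))$ by \eqref{block}; there are no such $k$ when $\ell(B)\ge1$. If $2^k\ell(B)\ge1$, we use that $B$ meets $O(1+|B|/\ell_k^n)$ of the cubes $3I$ to get
\[
\frac1{|B|}\int_B|F_k|^2\lesssim(2^k\ell(B))^{-n}+\lambda_k^{-1}.
\]
The square roots of these bounds are summable because $d<1$, and (c) follows.

Now give the pair $(k,I)$ the mass $2^{-kn}$. The sublinear map that takes $(c_{k,I})$ to the sharp maximal function of $F$ is bounded from $L^2$ to $L^2$ and from $L^\infty$ to $L^\infty$. The Marcinkiewicz theorem and the Fefferman-Stein inequality for the sharp function give (b) for $2<q<\infty$.

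For (a), let $\mathcal C=(\sum_k\lambda_k^{-1}C_k^2)^{1/2}$ and $\Omega_i=\{\mathcal C>2^i\}$. The blocks with $|I\cap\Omega_i|>|I|/2$ are supported in $\{\mathcal M\one_{\Omega_i}\gtrsim1\}$, a set of measure $O(|\Omega_i|)$. By the case $q=2$, the sum $F'$ of the remaining terms satisfies
\[
\norm{F'}{L^2}^2\lesssim\sum_{k,I}\lambda_k^{-1}|c_{k,I}|^2\,|I\setminus\Omega_i|=\int_{\re^n\setminus\Omega_i}\mathcal C^2\lesssim\sum_{i'<i}2^{2i'}|\Omega_{i'}| .
\]
By Chebyshev's inequality,
\[
2^{iq}|\{|F|>2^i\}|\lesssim\sum_{i'\le i}2^{-(2-q)(i-i')}\,2^{i'q}|\Omega_{i'}|.
\]
Taking $\ell^{s/q}$ quasi-norms in $i$, with $s$ as in (a), completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:input}]
We will use that, for a cube $B$,
\begin{equation}\label{wB}
w_k*\one_B(x)\lesssim\begin{cases}|B|\,w_k(x-c_B)&\text{if }t_k\ell(B)\le1,\\(1+|x-c_B|/\ell(B))^{-M}&\text{if }t_k\ell(B)\ge1.\end{cases}
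\end{equation}

(a) For $h\ge0$ we have $\int\sum_k(A_kf)^2\,h\lesssim\int\sum_l|\Delta_lf|^2\,\mathcal Mh$. If $s\ge2$, the claim follows by duality in $L^{s/2}$ and the Littlewood-Paley inequality.

Let $s<2$. The function
\[
\mathcal Nf(x)=\sup\{|\Delta_lf(y)|:l\ge0,\ |x-y|\le\sqrt n\,2^{-l}\}
\]
satisfies $\norm{\mathcal Nf}{L^s}\lesssim\norm{f}{h^s}$, by the nontangential characterization of $h^s$ \cite{Go}. Let $\mathcal W_i$ be the family of maximal dyadic cubes contained in $\{\mathcal Nf>2^i\}$. If $|\Delta_lf(y)|>2^i$, then $y$ lies in some $B\in\mathcal W_i$ with $\ell(B)\ge2^{-l}$. Hence
\[
(A_kf)^2\lesssim\sum_{i\in\ent}2^{2i}\sum_{B\in\mathcal W_i,\ 2^k\ell(B)\ge1}w_k*\one_B .
\]
Put $\gamma=n(1-s/2)>0$. By \eqref{wB}, $\int(w_k*\one_B)^{s/2}\lesssim|B|(1+(t_k\ell(B))^{-\gamma})$. Since $s/2<1$,
\begin{align*}
\sum_k\norm{A_k^sf}{L^s}^s&\lesssim\sum_i2^{is}\sum_{B\in\mathcal W_i}|B|\sum_{k\ge0:\ 2^k\ell(B)\ge1}\big(R_k^{-\gamma}+(2^k\ell(B))^{-\gamma}\big)\\
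&\lesssim\sum_i2^{is}|\{\mathcal Nf>2^i\}|\lesssim\norm{f}{h^s}^s .
\end{align*}

(b) Let $\norm{f}{bmo}=1$. Recall that $\norm{\Delta_lf}{L^\infty}\lesssim1$, and that $\sum_{2^l\ell(B)>1}\int_B|\Delta_lf|^2\lesssim|B|$ for all cubes $B$. The quantity to be estimated equals
\[
\sum_{k\ge k_0}\sum_{l\le k}2^{-\varepsilon(k-l)}\int|\Delta_lf|^2\,(w_k*\one_Q).
\]
The terms with $l\le k_0$ add up to $O(|Q|)$ by the first fact. If $l>k_0$, then $2^l\ell(Q)>1$. For these terms we use the second line of \eqref{wB}, sum in $k$, and apply the second fact on each cube of $\mathcal Q_{k_0}$. The $L^\infty$ bound follows from \eqref{slow}.

(c) For $l\le k$ let $A_{k,l}h=R_k^{-n/2}(w_k*|\Delta_lh|^2)^{1/2}$, so that
\[
(A_k^1f)^2=\sum_{l\le k}2^{-\varepsilon(k-l)}(A_{k,l}f)^2 .
\]
Put $e=e(k,l)=\min\{l,k\rho\}$ and $\omega_e(x)=2^{en}(1+2^e|x|)^{-n-1}$. If $\psi_l$ is the kernel of $\Delta_l$, then
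\[
R_k^{-n}\,w_k*\big(|\psi_l|^2+|2^{-l}\nabla\psi_l|^2\big)(x)\lesssim R_k^{-n}2^{ln}2^{en}(1+2^e|x|)^{-M}\lesssim\omega_e(x)^2,
\]
because $2^l/R_k\lesssim2^e$. Minkowski's inequality gives
\begin{equation}\label{Akl}
A_{k,l}h\lesssim\omega_e*|h| .
\end{equation}
Writing differences of $\psi_l$ as integrals of its gradient, we get in the same way
\begin{equation}\label{cancel}
\norm{A_{k,l}h}{L^1}\lesssim2^l\ell(B)\norm{h}{L^1}\qquad\text{if }\operatorname{supp}h\subset B\text{ and }\int h=0 .
\end{equation}
The first assertion follows from \eqref{Akl}. So does the one for $\rho=0$, since then $e=0$.

For $\rho>0$ we follow C.~Fefferman's treatment of strongly singular integrals \cite{Fe}. The sublinear operator $\mathcal Gf=(\sum_k(A_k^1f)^2)^{1/2}$ is bounded on $L^2$, which takes care of the good part of the Calder\'on-Zygmund decomposition of $f$ at height $\alpha$. The bad part is $b=\sum_Bb_B$. Here the $B$ are disjoint dyadic cubes with $\sum_B|B|\lesssim\norm{f}{L^1}/\alpha$, and $b_B$ is supported in $B$, has mean zero, and satisfies $\norm{b_B}{L^1}\lesssim\alpha|B|$. Let $\Omega=\bigcup_B3B$ and $b_i=\sum_{\ell(B)=2^{-i}}b_B$. Then $\mathcal Gb\le\mathcal G_1+\mathcal G_2$, where
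\begin{align*}
\mathcal G_1&=\sum_{l\le k}2^{-\varepsilon(k-l)/2}\sum_{i\le e(k,l)\text{ or }i>l}A_{k,l}b_i,\\
\mathcal G_2^2&=\sum_{l\le k}2^{-\varepsilon(k-l)}\Big(\sum_{k\rho<i\le l}A_{k,l}b_i\Big)^2 ,
\end{align*}
and the outer sums run over both $k$ and $l$.

By \eqref{Akl} and \eqref{cancel}, the integral of $A_{k,l}b_i$ over $\re^n\setminus\Omega$ is $O(2^{i-e}\norm{b_i}{L^1})$ if $i\le e$, and $O(2^{l-i}\norm{b_i}{L^1})$ if $i>l$. For fixed $k-l$, the number $e(k,l)$ increases by at least $\rho$ when $k$ increases by one. Summing geometric series, we find
\[
\int_{\re^n\setminus\Omega}\mathcal G_1\lesssim\sum_i\norm{b_i}{L^1}\lesssim\norm{f}{L^1}.
\]
If $i\le l$, then $\norm{\Delta_lb_i}{L^\infty}\lesssim\alpha2^{(l-i)n}$ and $\norm{\Delta_lb_i}{L^1}\lesssim\norm{b_i}{L^1}$. Consequently $\norm{A_{k,l}b_i}{L^2}^2\lesssim2^{-n(i-k\rho)}\alpha\norm{b_i}{L^1}$, and the Cauchy-Schwarz inequality in $i$ gives
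\[
\norm{\mathcal G_2}{L^2}^2\lesssim\alpha\sum_i\norm{b_i}{L^1}\sum_{k:\ k\rho<i}2^{-n(i-k\rho)/2}\lesssim\alpha\norm{f}{L^1}.
\]
By Chebyshev's inequality, $|\{\mathcal Gf>\alpha\}|\lesssim\norm{f}{L^1}/\alpha$.
\end{proof}

\end{document}
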